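\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp lifespan for SLW down to critical regularity]
{Sharp lifespan for some semilinear wave equations down to critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the 2-dimensional semilinear wave equation with a nonlinearity
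cubic in the derivatives. The data have size $\ep$ in a Sobolev space defined
by a general weight in the frequency and a general weight in the angular
frequency. We determine the optimal lifespan by an explicit formula in the two
weights. Existence up to time $\exp(c\ep^{-2})$ was proved by Fang and Wang for
$s>3/2$ derivatives and $b>1/2$ angular derivatives. We show that it holds at
$s=3/2$, $b=1/2$ with logarithmic corrections, and we find all weights for
which it holds. On the scale $H^{s,b}_\theta$, $b\ge0$, the optimal range is
$s>\max(3/2,7/4-b/2)$, and the optimal lifespan is $c\ep^{-4/(1-2b)}$,
$\exp(c\ep^{-1})$ or $\exp(c\ep^{-2})$ according as $b<1/2$, $b=1/2$ or $b>1/2$.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine how long small solutions of the 2-dimensional
semilinear wave equation (SLW) with cubic derivative nonlinearity are
guaranteed to exist, as a function of the Sobolev regularity and the angular
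regularity of the data. The lower bound rests on an $L^2_tL^\infty_x$
Strichartz estimate with optimal constant and on a bilinear companion of it.
The upper bound comes from data which look radial from a half plane.

Write $\Box=\pt^2-\Delta$ and $\pa=(\pt,\nabla_x)$. Given real polynomials
$P_\al$, we study real solutions of
\begin{equation}\label{SLW}
\Box u=\sum_{|\al|=3}P_\al(u)(\pa u)^\al\equiv\NN(u),\qquad
u(0)=u_0,\quad \pt u(0)=u_1
\end{equation}
on $[0,T]\times\R^2$. By a \emph{solution on $[0,T]$} we mean a distributional
solution with
$$u\in C([0,T];H^1)\cap C^1([0,T];L^2)\cap L^\infty([0,T]\times\R^2),\qquad
\pa u\in L^2_TL^\infty_x,$$
where $L^q_T=L^q([0,T])$. For such functions $\NN(u)\in L^1_TL^2_x$.
Optimality will always be tested on the model equation
\begin{equation}\label{model}
\Box u=(\pt u)^3 .
\end{equation}

For $C_0^\infty$ data of size $\ep$, the solution exists at least up to time
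$\exp(c\ep^{-2})$ (see Godin \cite{Go93} and Sogge \cite{So08}), and Zhou
\cite{Zh01} proved an upper bound of the same form for the nonlinearity
$|\pt u|^3$.

For data in $H^s\times H^{s-1}$, the exponent suggested by scaling is $3/2$.
Local well posedness holds for $s>7/4$, but Liu and Wang \cite{LiWa21},
building on Lindblad \cite{Ld93,Ld96}, showed that it fails in general at
$s=7/4$. Angular regularity is known to weaken obstructions of this kind
(Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO05}, Sterbenz
\cite{St05}). Let $(r,\theta)$ be polar coordinates and
$H^{s,b}_\theta=(1-\pa_\theta^2)^{-b/2}H^s$. Fang and Wang
\cite[Theorem 1.1]{FaWa13} solved \eqref{SLW} up to time $\exp(c\ep^{-2})$ for
data of size $\ep$ in $H^{s,b}_\theta\times H^{s-1,b}_\theta$, provided that
$$s>3/2,\qquad b>1/2 .$$
Hidano, Jiang, Lee and Wang \cite{HJLW20} later treated other dimensions and
powers for radial data, again with $s>3/2$. For nonradial data near the
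scaling exponent, \cite{FaWa13} is the best result known to us.

We shall work with a scale of spaces fine enough to show the exact threshold.
Let $m,\om:[1,\infty)\to[1,\infty)$ be nondecreasing, with $m(1)=\om(1)=1$.
We assume that for some $A\ge2$ and $\delta>0$,
\begin{equation}\label{weights}
m(2\la)\le Am(\la),\quad \om(2\la)\le A\om(\la),\quad
m(\mu)\le A(\mu/\la)^\delta m(\la)\qquad(1\le\mu\le\la).
\end{equation}
Put $D=\sqrt{-\Delta}$, and let $\Lambda$ be the operator which multiplies the
$k$-th angular mode $f^{(k)}=f_k(r)e^{ik\theta}$ of $f$ by $\om(1+|k|)$. It
commutes with functions of $D$. Define
$$\|f\|_{\HH}=\|m(1+D)\Lambda f\|_{L^2},\qquad
\|f\|_{\HH^1}=\|(1+D)f\|_{\HH}.$$
The choice $m(\la)=\la^{s-1}$, $\om(k)=k^b$ with $s>1$, $b\ge0$ gives
$\HH^1\times\HH=H^{s,b}_\theta\times H^{s-1,b}_\theta$. To the weights we
attach the nondecreasing functions
\begin{equation}\label{Gamma}
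\begin{gathered}
W(K)=\sum_{1\le k\le K}\frac1{\om(k)^2},\qquad
V(R)=\sum_{j\ge0}\frac{2^j}{m(2^j)^2}\,W\big(\sqrt{2^jR}\big),\\
\Gamma(T)=\sup_{0<R<T}V(R)\ln\frac TR ,
\end{gathered}
\end{equation}
where $W(K)=0$ for $K<1$. Shifting $j$ by one and using \eqref{weights}, we
find
\begin{equation}\label{doubling}
V(2R)\le A^2V(R),\qquad \Gamma(2T)\le A^2\Gamma(T).
\end{equation}
So $\Gamma$ is either finite everywhere or identically infinite. Our main
result says that the lifespan is determined by the relation
$\ep^2\Gamma(T)\simeq1$.

\begin{thm}\label{thm-main}
There are positive constants $c_0$, $C_0$ and $C$, depending only on $A$,
$\delta$ and the $P_\al$, with the following properties.

{\rm(i)} Let $T\ge1$ and $\ep^2\Gamma(T)\le c_0$. If
$\|u_0\|_{\HH^1}+\|u_1\|_{\HH}\le\ep$, then \eqref{SLW} has a unique solution
on $[0,T]$. The pair $(u,\pt u)\in C([0,T];\HH^1\times\HH)$ is a Lipschitz
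function of the data, and
\begin{equation}\label{bounds}
\|\pa u\|_{L^\infty_T\HH}+\Gamma(T)^{-1/2}\Big(\|\pa u\|_{L^2_TL^\infty_x}
+\|\Lambda\pa u\|_{L^2_TL^\infty_{|x|}L^2_\theta}\Big)\le C\ep .
\end{equation}

{\rm(ii)} Let $T>0$ and $\ep^2\Gamma(T)>C_0$. Then there is
$u_1\in C_0^\infty(\R^2)$ with $\|u_1\|_\HH\le\ep$ such that \eqref{model}
with data $(0,u_1)$ has no solution on $[0,T]$.

{\rm(iii)} If $\Gamma\equiv\infty$, then there are $u_1\in\HH$ of arbitrarily
small norm such that \eqref{model} with data $(0,u_1)$ has no solution on
$[0,T]$ for any $T>0$.
\end{thm}

Let $T_\ep$ be the supremum of those $T$ for which all data with
$\|u_0\|_{\HH^1}+\|u_1\|_\HH\le\ep$ have a solution on $[0,T]$ (and $T_\ep=0$
if there is no such $T$). The first consequence of Theorem \ref{thm-main}
replaces the hypothesis of \cite{FaWa13} by a necessary and sufficient one.

\begin{cor}\label{cor-crit}
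Every equation \eqref{SLW} satisfies $T_\ep\ge\exp(c\ep^{-2})$, for some $c>0$
and all small $\ep$, if and only if
\begin{equation}\label{iff}
\sum_{k\ge1}\frac1{\om(k)^2}<\infty\qquad\text{and}\qquad
\sup_{l\ge0}\,(1+l)\sum_{j\ge l}\frac{2^j}{m(2^j)^2}<\infty .
\end{equation}
For the weights $m(\la)=\la^{1/2}\ln^\kappa(e\la)$ and
$\om(k)=k^{1/2}\ln^\mu(ek)$, $\kappa,\mu\ge0$, which correspond to $s=3/2$ and
$b=1/2$, this means $\kappa\ge1$ and $\mu>1/2$.
\end{cor}

The second consequence describes the whole scale $H^{s,b}_\theta$.

\begin{cor}\label{cor-Sob}
Let $b\ge0$ and $s_b=\max(\frac32,\frac74-\frac b2)$, and measure the data in
$H^{s,b}_\theta\times H^{s-1,b}_\theta$. If $s>s_b$, then for small $\ep$
\begin{equation}\label{three}
T_\ep\ge\begin{cases}
c\,\ep^{-4/(1-2b)},&0\le b<1/2,\\
\exp(c\ep^{-1}),&b=1/2,\\
\exp(c\ep^{-2}),&b>1/2 .
\end{cases}
\end{equation}
For \eqref{model}, the reverse inequalities hold with a larger constant $c$.
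If $s\le s_b$, there are arbitrarily small data for which \eqref{model} has no
solution on any interval $[0,T]$.
\end{cor}

\begin{rem}
The last line of \eqref{three}, together with \eqref{bounds}, is the theorem
of Fang and Wang. Almost global existence thus survives at $b=1/2$, but with a
different power of $\ep$, and it fails for $b<1/2$ however large $s$ is. For
$b=0$ the threshold $7/4$ is the known one \cite{LiWa21}. The logarithmic
weights needed on the boundary $s=s_b$ are found in Section \ref{sec-disc}.
\end{rem}

\begin{rem}
The upper bounds concern the worst data in a ball, and these depend on $\ep$.
We make no claim of optimality for a fixed profile multiplied by $\ep$, or for
nonlinearities with null structure.
\end{rem}

The function $\Gamma$ enters through the following linear estimate.

\begin{thm}\label{thm-Stri}
For $T\ge1$ we have
\begin{equation}\label{Stri}
\sup_{\|f\|_\HH\le1}\|e^{itD}f\|_{L^2_TL^\infty_x}\simeq\Gamma(T)^{1/2},
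\end{equation}
with constants depending only on $A$ and $\delta$.
\end{thm}

For $\HH=H^{\gamma,b}_\theta$ with $\gamma,b>1/2$, the upper bound in
\eqref{Stri} follows from the $L^2_TL^\infty_{|x|}L^2_\theta$ estimate of
\cite{FaWa13}, the endpoint of a family due to Smith, Sogge and Wang
\cite{SSW12}. Jiang, Wang and Yu \cite{JWY12} derived it from local energy
decay, by an argument of Rodnianski \cite{St05}. We also use local energy decay
on dyadic annuli, as in Keel, Smith and Sogge \cite{KSS02}. On each annulus we
take the better of that bound and the dispersive one, and we add up the
frequencies before the annuli. This leads to a Hardy inequality, and
$\Gamma(T)$ is the constant in Muckenhoupt's criterion \cite{Mu72} for it.

The iteration in \cite{FaWa13} uses that $H^b(\mathbb S^1)$ is an algebra,
which is false for $b\le1/2$. The troublesome products are those in which one
factor has the higher frequency and the other has the higher angular
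frequency. Such a product obeys in $L^2_{t,x}$ the bound that a single wave
with the two \emph{lower} frequencies obeys in $L^2_tL^\infty_x$. Since the
weight is a product, the same Hardy inequality then applies without loss.

The rest of the paper is arranged as follows. Section \ref{sec-Stri} contains
the linear estimates and the upper bound in Theorem \ref{thm-Stri}. Part (i) of
Theorem \ref{thm-main} is proved in Section \ref{sec-exist}. Parts (ii) and
(iii), and the lower bound in Theorem \ref{thm-Stri}, are proved in Section
\ref{sec-blow}. In the last section we compute $\Gamma$ for concrete weights
and deduce the corollaries.

\section{Strichartz estimates}\label{sec-Stri}
The argument has three steps: estimates on a single annulus, a decomposition
adapted to the weights, and a summation lemma. In Sections
\ref{sec-Stri}--\ref{sec-blow}, the constants implicit in $\les$ and $\simeq$
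depend only on $A$, $\delta$ and, where the equation is involved, the $P_\al$.
Norms in $|x|=r$ are taken with respect to $r\,dr$.

\subsection{Frequency localized estimates}

\begin{lem}\label{lem-loc}
Let $\la,R>0$ with $\la R\ge1$, let $\hat f$ be supported in
$\{|\xi|\le2\la\}$, and put $v=e^{\pm itD}f$. If $G$ is either
$\R\times\{R\le|x|<2R\}$ or $[0,R]\times\{|x|\ge R\}$, then
\begin{align}
\|\one_Gv\|_{L^2_tL^\infty_x}&\les\la^{1/2}(\la R)^{1/4}\|f\|_{L^2},
\label{loc1}\\
\|\one_Gv\|_{L^2_tL^\infty_{|x|}L^2_\theta}&\les\la^{1/2}\|f\|_{L^2}.
\label{loc2}
\end{align}
In addition,
\begin{equation}\label{loc3}
\|\one_{|x|<2/\la}\,v\|_{L^2_tL^\infty_x}\les\la^{1/2}\|f\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Write $f=\sum f_\mu$, where $\mu=\la,\la/2,\la/4,\dots$ and
$\hat f_\mu=\one_{\mu<|\xi|\le2\mu}\hat f$. Take a real
$\beta\in C_0^\infty((1/2,4))$ equal to $1$ on $[1,2]$, and let $K_\mu(t,x)$ be
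the convolution kernel of $e^{\pm itD}\beta^2(D/\mu)$. The standard dispersive
estimate is $|K_\mu|\les\mu^2(1+\mu|t|)^{-1/2}$. For $|t|\ge2|x|$, integration
by parts in $|\xi|$ gives $|K_\mu|\les\mu^2(1+\mu|t|)^{-2}$. Hence
$$\int_\R\sup_{|x|\le4R}|K_\mu(t,x)|\,dt+\int_{-R}^R\sup_{x}|K_\mu(t,x)|\,dt
\les\mu^{3/2}R^{1/2}+\mu .$$
By the $TT^*$ argument and Young's inequality in $t$, the $L^2_tL^\infty_x$
norms of $e^{\pm itD}f_\mu$ over $\R\times\{|x|<2R\}$ and over
$[0,R]\times\R^2$ are $\les(\mu^{3/4}R^{1/4}+\mu^{1/2})\|f\|_{L^2}$. Summing in
$\mu$ proves \eqref{loc1}, and the case $R=1/\la$ proves \eqref{loc3}.

For \eqref{loc2}, we first note that
$$\sup_{r\ge R}\|g(r,\cdot)\|^2_{L^2_\theta}
\le2\int_R^\infty\|g\|_{L^2_\theta}\|\pa_rg\|_{L^2_\theta}\,dr
\le\frac2R\|g\|_{L^2}\|\nabla g\|_{L^2}.$$
Taking $g=v(t)$ and integrating over $[0,R]$ settles the second choice of $G$.
For the first choice we use the local energy estimate
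\begin{equation}\label{LE}
\|e^{\pm itD}h\|^2_{L^2(\R\times\{|x|<2R\})}\les R\|h\|_{L^2}^2 .
\end{equation}
We recall its proof. By rotation, we may assume that $\hat h$ is supported in
the sector $\xi_1\ge|\xi_2|$. There the map $\xi\mapsto(|\xi|,\xi_2)$ is
injective, with Jacobian $\xi_1/|\xi|\simeq1$. Plancherel's theorem in
$(t,x_2)$ gives $\sup_{x_1}\|e^{\pm itD}h\|_{L^2_{t,x_2}}\les\|h\|_{L^2}$, and
we integrate over $|x_1|<2R$.

Now the fundamental theorem of calculus on $[R,2R]$ yields
$$\sup_{R\le r<2R}\|g(r,\cdot)\|^2_{L^2_\theta}\le
\frac1{R^2}\|g\|^2_{L^2(|x|<2R)}
+\frac2R\|g\|_{L^2(|x|<2R)}\|\nabla g\|_{L^2(|x|<2R)} .$$
We take $g=v(t)$, integrate in $t$, and apply \eqref{LE} to $f$ and $\nabla f$.
The result is $\les(R^{-1}+\la)\|f\|_{L^2}^2\les\la\|f\|_{L^2}^2$.
\end{proof}

\subsection{A decomposition adapted to the weights}
Let $S_0$ and $S_j$, $j\ge1$, be the Fourier projections to $\{|\xi|<2\}$ and
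$\{2^j\le|\xi|<2^{j+1}\}$. The angular modes are grouped by the size of the
weight. For $n\ge0$, let $\Pi_n$ be the projection to the modes $k$ with
$2^n\le\om(1+|k|)<2^{n+1}$, and put
$$N_n=\sup\{k\in\Z:\ k\ge1,\ \om(k)<2^{n+1}\}\in[1,\infty].$$
The modes of $\Pi_nf$ satisfy $1+|k|\le N_n$. A spatial derivative shifts modes
by $\pm1$. Thus, if $g$ is $\Pi_nf$ or one of its first derivatives, then on
each circle
\begin{equation}\label{Bern}
\|g\|_{L^\infty_\theta}\les N_n^{1/2}\|g\|_{L^2_\theta}.
\end{equation}
For a pair $a=(j,n)$ of nonnegative integers, set
$$Q_a=S_j\Pi_n,\qquad w_a=m(2^j)2^n .$$
The $Q_a$ are mutually orthogonal projections which commute with $D$, and
$$\|f\|_\HH^2\simeq\sum_aw_a^2\|Q_af\|_{L^2}^2,\qquad\sum_aw_a^{-1}\les1 .$$

Fix $T\ge1$, and put $\Gamma=\Gamma(T)$ and $R_l=2^{-l}T$ for $l\ge0$. By
\eqref{doubling}, $V(R)\ln(2T/R)\le\Gamma(2T)\les\Gamma$ for $R\le T$. Taking
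$R=R_l$ and $R=1$, we get
\begin{equation}\label{G1}
(1+l)V(R_l)\les\Gamma,\qquad
\sum_{j\ge0}\frac{2^j}{m(2^j)^2}\le V(1)\les\Gamma,\qquad\ln(2T)\les\Gamma,
\end{equation}
where the last inequality uses $V(1)\ge1$. Until the end of Section
\ref{sec-exist} we assume $\Gamma<\infty$. Define
$$E_0=\{|x|\ge T\},\quad E_l=\{R_l\le|x|<2R_l\}\ \ (l\ge1),\quad
B_j=\{|x|<2^{1-j}\},$$
and
$$\sigma_l(a)=2^{j/2}\min\big(N_n,\sqrt{2^jR_l}\big)^{1/2}.$$
Let $Z$ be any of the spaces $L^2_TL^\infty_x$, $L^2_TL^2_x$ and
$L^2_TL^\infty_{|x|}L^2_\theta$. For $a=(j,n)$ we set
$$\|g\|_{Z,a}=2^{-j/2}\|\one_{B_j}g\|_Z
+\sup_{l:\ 2^jR_l\ge1}\sigma_l(a)^{-1}\|\one_{E_l}g\|_Z .$$
Lemma \ref{lem-loc} with $\la=2^j$ and $R=R_l$, combined with \eqref{Bern},
says that
\begin{equation}\label{block}
\|e^{\pm itD}Q_af\|_{L^2_TL^\infty_x,\,a}\les\|Q_af\|_{L^2}.
\end{equation}

\subsection{The summation lemma}
The upper bound in Theorem \ref{thm-Stri} follows at once from \eqref{block}
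and the next lemma.

\begin{lem}\label{lem-sum}
For each of the three spaces $Z$ and any functions $g_a$,
$$\Big\|\sum_a|g_a|\Big\|_Z\les
\Gamma^{1/2}\Big(\sum_aw_a^2\|g_a\|_{Z,a}^2\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Put $x_a=w_a\|g_a\|_{Z,a}$. By Cauchy--Schwarz and \eqref{G1},
$$\sum_a\|\one_{B_j}g_a\|_Z\le\sum_a2^{j/2}w_a^{-1}x_a
\les\Gamma^{1/2}\|x\|_{\ell^2}.$$
If $E_l\setminus B_j$ is nonempty, then $2^jR_l\ge1$. Also, each $Z$ satisfies
$\|g\|_Z^2\le\sum_l\|\one_{E_l}g\|_Z^2$. It therefore remains to prove
\begin{equation}\label{Hardy}
\sum_{l\ge0}\Big(\sum_a\sigma_l(a)w_a^{-1}x_a\Big)^2
\les\Gamma\|x\|_{\ell^2}^2 .
\end{equation}

An integer $k\ge1$ satisfies $k\le N_n$ exactly when $\om(k)<2^{n+1}$. So for
$K\ge1$,
\begin{equation}\label{count}
\sum_{n\ge0}4^{-n}\min(N_n,K)\le
2\sum_{1\le k\le K}\ \sum_{n:\ 2^{n+1}>\om(k)}4^{-n}\les W(K).
\end{equation}
Let $l(a)$ be the largest $l\ge0$ with $N_n\le\sqrt{2^jR_l}$, and let $l(a)=0$
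if there is none. Then
\begin{equation}\label{sigma}
\sigma_l(a)=\sigma_{l(a)}(a)\ \ \text{for } l\le l(a),\qquad
\sigma_l(a)\les2^{-(l-l(a))/4}\sigma_{l(a)}(a)\ \ \text{for } l>l(a).
\end{equation}
For $p\ge0$ put
$$\nu_p=\sum_{l(a)=p}\sigma_p(a)^2w_a^{-2},\qquad
e_p=\Big(\sum_{l(a)=p}x_a^2\Big)^{1/2}.$$
If $l(a)\ge l$, then $2^jR_l\ge1$: for $l=0$ because $T\ge1$, and for $l\ge1$
because $N_n\ge1$. Hence \eqref{sigma}, \eqref{count} and \eqref{G1} give
\begin{equation}\label{tail}
\sum_{p\ge l}\nu_p=\sum_{l(a)\ge l}\sigma_l(a)^2w_a^{-2}\les V(R_l)
\les\frac{\Gamma}{1+l}.
\end{equation}
By \eqref{sigma} and Cauchy--Schwarz,
$$\sum_a\sigma_l(a)w_a^{-1}x_a\les\sum_{p\ge l}\nu_p^{1/2}e_p
+\sum_{p<l}2^{-(l-p)/4}\nu_p^{1/2}e_p .$$
Since $\nu_p\les\Gamma$, Young's inequality bounds the $\ell^2_l$ norm of the
second sum by $C\Gamma^{1/2}\|e\|_{\ell^2}$. For the first sum, we split the
range of $1+p$ dyadically and use \eqref{tail} to get
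$\sum_{p\ge l}(1+p)^{1/2}\nu_p\les\Gamma(1+l)^{-1/2}$. Another application of
Cauchy--Schwarz then shows that
$$\sum_{l\ge0}\Big(\sum_{p\ge l}\nu_p^{1/2}e_p\Big)^2
\les\Gamma\sum_{l\ge0}(1+l)^{-1/2}\sum_{p\ge l}(1+p)^{-1/2}e_p^2
\les\Gamma\sum_pe_p^2 .$$
As $\|e\|_{\ell^2}=\|x\|_{\ell^2}$, this proves \eqref{Hardy}.
\end{proof}

\section{Long time existence for cubic SLW}\label{sec-exist}
Here we prove Theorem \ref{thm-main}(i). We set up the function spaces and the
product estimates, treat constant coefficients $P_\al$, and then add what is
needed for general polynomials.

As in Chemin and Lerner \cite{ChLe95}, we take time norms block by block.
Write $u_a=Q_au$, and put
$$[u]=\|u(0)\|_{H^1}+\|\pt u(0)\|_{L^2}+\|\Box u\|_{L^1_TL^2_x},$$
$$\|u\|_X^2=\sum_aw_a^2[u_a]^2,\qquad
\|F\|_Y^2=\sum_aw_a^2\|F_a\|^2_{L^1_TL^2_x}.$$
These norms define Banach spaces $X\subset C([0,T];H^1)\cap C^1([0,T];L^2)$
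and $Y\subset L^1_TL^2_x$. The solution of $\Box u=F$ with data $(u_0,u_1)$
satisfies
\begin{equation}\label{linear}
\|u\|_X\le C_1\big(\|u_0\|_{\HH^1}+\|u_1\|_\HH\big)+\|F\|_Y .
\end{equation}
The energy inequality gives
\begin{equation}\label{energy}
\|\pa u_a\|_{L^\infty_TL^2_x}+T^{-1}\|u_a\|_{L^\infty_TL^2_x}\les[u_a].
\end{equation}
So for $u\in X$ the series $\sum_a(u_a,\pt u_a)$ converges in
$C([0,T];\HH^1\times\HH)$, and its sum has norm $\les T\|u\|_X$.

For $u,v\in X$ and $a=(j,n)$, define
$$Mu=\sum_{a'}|\pa u_{a'}|,\qquad
M_a(u,v)=\sum_{j',n'\ge0}|\pa u_{(j',n)}|\,|\pa v_{(j,n')}| .$$

\begin{lem}\label{lem-bil}
For $u,v\in X$ we have
\begin{gather}
\|Mu\|_{L^2_TL^\infty_x}\les\Gamma^{1/2}\|u\|_X,\label{M1}\\
\Big(\sum_aw_a^2\|M_a(u,v)\|^2_{L^2_TL^2_x}\Big)^{1/2}
\les\Gamma^{1/2}\|u\|_X\|v\|_X,\label{M2}\\
\|\pa u\|_{L^\infty_T\HH}
+\Gamma^{-1/2}\|\Lambda\pa u\|_{L^2_TL^\infty_{|x|}L^2_\theta}
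\les\|u\|_X .\label{M3}
\end{gather}
\end{lem}

\begin{proof}
By Duhamel's formula, each first derivative of $u_{(j,n)}$ has the form
$$\sum_\pm\Big(e^{\pm itD}f_\pm+\int_0^te^{\pm i(t-t')D}F_\pm(t')\,dt'\Big),
\qquad\|f_\pm\|_{L^2}+\|F_\pm\|_{L^1_TL^2_x}\les[u_{(j,n)}],$$
with Fourier supports in $\{|\xi|\le2^{j+1}\}$. By Minkowski's inequality,
\eqref{loc1}--\eqref{loc3} hold on $[0,T]$ for $\pa u_{(j,n)}$, with $\la=2^j$
and with $[u_{(j,n)}]$ in place of $\|f\|_{L^2}$. Together with \eqref{Bern},
this gives $\|\pa u_a\|_{L^2_TL^\infty_x,\,a}\les[u_a]$, and \eqref{M1} follows
from Lemma \ref{lem-sum}.

To prove \eqref{M2}, fix $a=(j,n)$. For $a'=(j',n')$ put
$$g_{a'}=|\pa u_{(j',n)}|\,|\pa v_{(j,n')}|,\qquad
y_{a'}=[u_{(j',n)}]\,[v_{(j,n')}].$$
Let $2^{j'}R_l\ge1$. Placing the second factor in $L^\infty_TL^2_x$, and
applying \eqref{loc3} or \eqref{loc1} to the first, we obtain
$$\|\one_{B_{j'}}g_{a'}\|_{L^2_TL^2_x}\les2^{j'/2}y_{a'},\qquad
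\|\one_{E_l}g_{a'}\|_{L^2_TL^2_x}\les2^{j'/2}(2^{j'}R_l)^{1/4}y_{a'}.$$
We can also apply \eqref{loc2} to the first factor and \eqref{Bern} to the
second:
$$\|\one_{E_l}g_{a'}\|_{L^2_TL^2_x}\le
\|\one_{E_l}\pa u_{(j',n)}\|_{L^2_TL^\infty_{|x|}L^2_\theta}
\|\pa v_{(j,n')}\|_{L^\infty_TL^2_{|x|}L^\infty_\theta}
\les2^{j'/2}N_{n'}^{1/2}y_{a'}.$$
The three bounds say that $\|g_{a'}\|_{L^2_TL^2_x,\,a'}\les y_{a'}$. Now
\begin{equation}\label{swap}
w_{(j,n)}\,w_{(j',n')}=w_{(j',n)}\,w_{(j,n')},
\end{equation}
so Lemma \ref{lem-sum} gives
$$w_a^2\|M_a(u,v)\|^2_{L^2_TL^2_x}\les\Gamma
\sum_{j'}w_{(j',n)}^2[u_{(j',n)}]^2\sum_{n'}w_{(j,n')}^2[v_{(j,n')}]^2 .$$
Summation over $j$ and $n$ yields \eqref{M2}.

Finally, the $k$-th mode of $\pa u$ involves only the modes $k-1$, $k$, $k+1$
of $u$. By \eqref{weights}, on each circle we therefore have
\begin{equation}\label{circle}
\|\Lambda\pa u\|_{L^2_\theta}^2\les\sum_n4^n\|\pa\Pi_nu\|_{L^2_\theta}^2 .
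\end{equation}
Applying this to $S_ju$ and using \eqref{energy}, we bound the first term of
\eqref{M3}. For the second term, fix $n$ and use Lemma \ref{lem-sum} with
$Z=L^2_TL^\infty_{|x|}L^2_\theta$, $g_{(j,0)}=\pa u_{(j,n)}$, and all other
$g_a$ equal to zero. Since $\sigma_l((j,0))\ge2^{j/2}$ when $2^jR_l\ge1$,
\eqref{loc2} and \eqref{loc3} give
$$\|\pa\Pi_nu\|_Z^2\les\Gamma\sum_jm(2^j)^2[u_{(j,n)}]^2 .$$
Now \eqref{circle} completes the proof.
\end{proof}

Products will be reassembled by the following observation. Suppose that
$G_a$, $a=(j,n)$, has Fourier support in $\{|\xi|<2^{j+3}\}$ and contains only
modes with $|k|\le3N_n$. Then
\begin{equation}\label{assemble}
\Big\|\sum_aG_a\Big\|_Y\les
\Big(\sum_aw_a^2\|G_a\|^2_{L^1_TL^2_x}\Big)^{1/2}.
\end{equation}
Indeed, these modes satisfy $\om(1+|k|)<A^22^{n+1}$. This follows from
$1+|k|\le4N_n$ if $N_n<\infty$, and from $\om<2^{n+1}$ if $N_n=\infty$. So
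$Q_{(j',n')}G_a=0$ unless $j'\le j+2$ and $n'\le n+1+2\log_2A$. In that range
\eqref{weights} gives $w_{(j',n')}\les2^{-\delta|j-j'|-|n-n'|}w_a$, and
\eqref{assemble} follows from Young's inequality on $\Z^2$.

The next lemma takes the place of the fractional Leibniz rule of
\cite{FaWa13}.

\begin{lem}\label{lem-tri}
Let $u^1,u^2,u^3\in X$, and let $z^i$ be a first derivative of $u^i$. Then
$$\|z^1z^2z^3\|_Y\les\Gamma\,\|u^1\|_X\|u^2\|_X\|u^3\|_X .$$
\end{lem}

\begin{proof}
Substitute $u^i=\sum u^i_{(j_i,n_i)}$. The resulting triple series is
dominated by $Mu^1Mu^2Mu^3$, which lies in $L^1_TL^2_x$ by \eqref{M1} and
\eqref{energy}, so we may rearrange it. For $a=(j,n)$, let $G_a$ be the sum of
the terms with $\max j_i=j$ and $\max n_i=n$. It has the support properties
required in \eqref{assemble}. The two maxima are attained either by one factor
or by two different factors. Hence
$$|G_a|\le\sum_{(i_1,i_2,i_3)}
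\Big(|\pa u^{i_1}_a|\,Mu^{i_2}+M_a(u^{i_1},u^{i_2})\Big)Mu^{i_3},$$
where the sum runs over the permutations of $(1,2,3)$. By H\"older's
inequality, \eqref{energy} and \eqref{M1},
$$\|G_a\|_{L^1_TL^2_x}\les\sum_{(i_1,i_2,i_3)}
\Big(\Gamma^{1/2}[u_a^{i_1}]\,\|u^{i_2}\|_X
+\|M_a(u^{i_1},u^{i_2})\|_{L^2_TL^2_x}\Big)\Gamma^{1/2}\|u^{i_3}\|_X .$$
We conclude by \eqref{M2} and \eqref{assemble}.
\end{proof}

\subsection{The case of constant coefficients}\label{sec-const}
Let the data have norm at most $\ep$, and let
$X_\ep=\{u\in X:\|u\|_X\le2C_1\ep\}$. For $u\in X_\ep$, let $\Phi u$ be the
solution of $\Box\Phi u=\NN(u)$ with data $(u_0,u_1)$. If the $P_\al$ are
constants, Lemma \ref{lem-tri} gives
\begin{equation}\label{Lip}
\|\NN(u)-\NN(v)\|_Y\le C_2\,\ep^2\Gamma\,\|u-v\|_X,\qquad u,v\in X_\ep .
\end{equation}
Choose $c_0\le1/(2C_2)$. Since $\NN(0)=0$, \eqref{linear} and \eqref{Lip} show
that $\Phi$ maps $X_\ep$ to itself with Lipschitz constant at most $1/2$. Its
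fixed point $u$ solves \eqref{SLW}, and it satisfies \eqref{bounds} by
\eqref{M1} and \eqref{M3}. It is bounded by Lemma \ref{lem-mult} below. The
same two inequalities \eqref{linear} and \eqref{Lip} show that $u\in X$ is a
Lipschitz function of the data.

\subsection{Coefficients depending on the unknown function}
As observed in \cite[Lemma 3.2]{FaWa13}, the low frequencies of $u$ cost only a
factor $(\ln T)^{1/2}$ in $L^\infty$. We need this fact block by block.

\begin{lem}\label{lem-mult}
For $u\in X$ and $F\in Y$,
$$\|u\|_{L^\infty_TL^\infty_x}\les\Gamma^{1/2}\|u\|_X,\qquad
\|uF\|_Y\les\Gamma^{1/2}\|u\|_X\|F\|_Y .$$
\end{lem}

\begin{proof}
We bound $\|u_a(t)\|_{L^\infty}$ by $\|\hat u_a(t)\|_{L^1}$ and use
Cauchy--Schwarz. For $j\ge1$ this gives
$\|u_a(t)\|_{L^\infty}\les\|\nabla u_a(t)\|_{L^2}$. For $j=0$, splitting at
$|\xi|=1/T$, we get
$$\|u_a(t)\|_{L^\infty}\les T^{-1}\|u_a(t)\|_{L^2}
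+(\ln2T)^{1/2}\|\nabla u_a(t)\|_{L^2}.$$
By \eqref{energy} and \eqref{G1}, the numbers
$x_a=w_a\|u_a\|_{L^\infty_TL^\infty_x}$ thus satisfy
$\|x\|_{\ell^2}\les\Gamma^{1/2}\|u\|_X$. The first claim follows because
$\sum w_a^{-1}\les1$.

Put $y_a=w_a\|F_a\|_{L^1_TL^2_x}$. For $a=(j,n)$, let $G_a$ be the sum of the
products $u_{(j_1,n_1)}F_{(j_2,n_2)}$ with $\max j_i=j$ and $\max n_i=n$. We
sort these products by $a'=(j',n')=(\min j_i,\min n_i)$ and use \eqref{swap}:
$$w_a\|G_a\|_{L^1_TL^2_x}\le\sum_{a'}w_{a'}^{-1}
\big(x_ay_{a'}+x_{a'}y_a+x_{(j,n')}y_{(j',n)}+x_{(j',n)}y_{(j,n')}\big).$$
For fixed $a'$, the bracket has $\ell^2_a$ norm at most
$4\|x\|_{\ell^2}\|y\|_{\ell^2}$. The second claim now follows from
$\sum w_{a'}^{-1}\les1$ and \eqref{assemble}.
\end{proof}

By Lemmas \ref{lem-tri} and \ref{lem-mult}, a monomial $u^d(\pa u)^\al$ is the
restriction to the diagonal of a $(d+3)$-linear map $X^{d+3}\to Y$ of norm at
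most $C^{d+1}\Gamma^{1+d/2}$. Its Lipschitz constant on $X_\ep$ is thus at most
$C_d(\ep^2\Gamma)^{1+d/2}$. So \eqref{Lip} holds for arbitrary polynomials
$P_\al$ once $\ep^2\Gamma\le1$, and the argument of Section \ref{sec-const}
applies with $c_0=\min(1,1/(2C_2))$.

It remains to prove uniqueness among all solutions. Let $u$ be the solution
just constructed, let $v$ be any solution with the same data, and put $z=u-v$.
Since $u$ and $v$ are bounded,
$$|\Box z|\le C\big(|\pa u|^2+|\pa v|^2\big)|\pa z|+C|\pa u|^3|z| .$$
By \eqref{G1} we have $m(2^j)^2\ge2^j/V(1)$. Hence
$\HH\subset H^{1/2}\subset L^4$, and $\pa u\in L^\infty_TL^4_x$. Using also
$H^1\subset L^4$, we get
$$\|\Box z\|_{L^2}\le C\big(\|\pa u\|_{L^\infty}^2+\|\pa v\|_{L^\infty}^2\big)
\big(\|z\|_{H^1}+\|\pt z\|_{L^2}\big),$$
where $C$ depends on $u$ and $v$. The first bracket is integrable on $[0,T]$,
so the energy inequality and Gronwall's lemma give $z=0$. This proves Theorem
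\ref{thm-main}(i).

\section{Blow-up for cubic SLW}\label{sec-blow}
Lindblad \cite{Ld93,Ld96} and Liu and Wang \cite{LiWa21} use data which agree
with those of a plane wave on the base of a backward light cone. We follow
this idea with a radial wave in place of the plane wave. The radial wave is
treated by integration along characteristics, a classical method (see John
\cite{Jo83} and Godin \cite{Go93}).

\subsection{Solutions which are radial in a cone}

\begin{lem}\label{lem-rad}
Let $R,T>0$ and $\eta\in\{0,1\}$, and let $F\in C^\infty(\R)$ be nonnegative
with $h=F(R)>0$. Let $u$ be a solution of $\Box u=\eta(\pt u)^3$ on $[0,T]$
whose data equal $(0,r^{-1/2}F(r))$ on the disc
$$\mathcal D(R,T)=\{x:\ |x-(R+T,0)|\le T\}.$$
If $\eta=1$, then $h^2\ln(1+T/R)\le4$. If $\eta=0$, then
$h^2\ln(1+T/R)\le4\|\pt u\|^2_{L^2_TL^\infty_x}$.
\end{lem}

\begin{proof}
The map $(t,x)\mapsto(t,|x|)$ sends the cone
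$\mathcal K=\{t\ge0,\ |x-(R+T,0)|\le T-t\}$ onto the triangle
$\mathcal T=\{t\ge0,\ R+t\le r\le R+2T-t\}$. On $\mathcal T$ consider the system
\begin{equation}\label{system}
\pt U=\frac{p+q}2,\qquad
(\pt+\pa_r)p=(\pt-\pa_r)q=\frac U{4r^2}+\eta\frac{(p+q)^3}{8r},
\end{equation}
with $(U,p,q)=(0,F,F)$ at $t=0$. Picard iteration along the characteristics
gives a smooth solution on $\mathcal T\cap\{t<\tau\}$ for a maximal
$\tau\in(0,T]$, and this solution is unbounded if $\tau<T$. The iteration
preserves nonnegativity, so $U,p,q\ge0$.

The quantity $\pa_rU-(q-p)/2$ vanishes at $t=0$ and has zero time derivative.
Thus $p=(\pt-\pa_r)U$, and
$$\pt^2U-\pa_r^2U=\frac U{4r^2}+\eta\frac{(\pt U)^3}r .$$
This says that $v=r^{-1/2}U$ is a smooth solution of $\Box v=\eta(\pt v)^3$ in
$\mathcal K\cap\{t<\tau\}$. It has the same data as $u$ on $\mathcal D(R,T)$.
For $\tau'<\tau$, we have in $\mathcal K\cap\{t\le\tau'\}$
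$$|\Box(u-v)|\le C_{\tau'}\big(1+\|\pt u(t)\|_{L^\infty}^2\big)|\pt(u-v)| .$$
The energy inequality in $\mathcal K$ and Gronwall's lemma show that $u=v$ in
$\mathcal K\cap\{t<\tau\}$.

In particular, $\sup_r(p+q)\le2(R+2T)^{1/2}\|\pt u(t)\|_{L^\infty}$.
Integrating \eqref{system} along characteristics, we see that
$H(t)=\sup_r(U+p+q)$ satisfies
$$H(t)\le C+C\int_0^t\big(1+\|\pt u(t')\|^2_{L^\infty}\big)H(t')\,dt',
\qquad t<\tau,$$
with $C=C(R,T,F)$. So $H$ is bounded, and therefore $\tau=T$.

Finally, $y(t)=p(t,R+t)$ satisfies $y(0)=h$ and $y'\ge\eta y^3/(8(R+t))$ for
$t<T$. If $\eta=1$, this gives
$$0<y(t)^{-2}\le h^{-2}-\tfrac14\ln(1+t/R),$$
and we let $t\to T$. If $\eta=0$, then $y\ge h$. Hence
$\|\pt u(t)\|_{L^\infty}\ge\frac h2(R+t)^{-1/2}$, and we integrate the square.
\end{proof}

\subsection{Construction of the data}
The disc $\mathcal D(R,T)$ lies in the half plane $\{x_1\ge R\}$ for every $T$.
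So we want a function of norm one which is radial in this half plane and as
large as possible at the point $(R,0)$. We build it as a superposition of bumps
at all scales. For $\om(k)=k^{1/2}$, its angular profiles are analogues of
Moser's truncated logarithms \cite{Mo71}.

\begin{lem}\label{lem-data}
There is $c_1=c_1(A,\delta)>0$ with the following property. For every $R>0$
and every number $V'$ with $0<V'<V(R)$, there is a real
$f\in C_0^\infty(\R^2)$, supported in $\{R/2\le|x|\le3R/2\}$, such that
$\|f\|_\HH\le1$ and
$$f=r^{-1/2}F(r)\quad\text{on }\{x_1\ge R\},$$
where $F\in C^\infty(\R)$ is nonnegative and $F(R)^2\ge c_1V'$.
\end{lem}

\begin{proof}
For integers $i,j\ge0$ put
$$\gamma_{j,i}=\frac{2^{j+i}}{m(2^j)^2\om(2^i)^2}.$$
Since $\om$ is nondecreasing, $W(K)\le\sum_{1\le2^i\le K}2^i\om(2^i)^{-2}$.
Hence there is a finite set $I$ of pairs $(j,i)$ such that
$$4^i\le2^jR\ \ \text{for all }(j,i)\in I,\qquad
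\Sigma:=\sum_I\gamma_{j,i}\ge V'.$$
Fix a nonnegative $\phi\in C_0^\infty((-\frac12,\frac12))$ with $\phi(0)=1$,
and a real $\chi\in C_0^\infty((-3,3))$ with $\chi=1$ on $[-2,2]$. For
$(j,i)\in I$ and $\theta\in[-\pi,\pi]$, define
$$\psi_{j,i}=r^{-1/2}\phi\big(2^j(r-R)\big)\chi(2^i\theta),\qquad
g=\sum_I\gamma_{j,i}\psi_{j,i}.$$
As $2^{-j}\le R$, these functions are smooth and supported in
$\{R/2\le r\le3R/2\}$.

Suppose that $x_1\ge R$ and $\phi(2^j(r-R))\ne0$. Then $|\theta|<\pi/2$, and
$$\theta^2\le\tan^2\theta\le\frac{r^2-R^2}{R^2}
\le\Big(1+\frac1{2^{j+1}R}\Big)^2-1\le\frac2{2^jR}\le2\cdot4^{-i},$$
so $\chi(2^i\theta)=1$. On $\{x_1\ge R\}$ we thus have
$$r^{1/2}g=\sum_I\gamma_{j,i}\,\phi\big(2^j(r-R)\big).$$
The right side is a nonnegative function of $r$ which equals $\Sigma$ at $r=R$.
It is therefore enough to prove
\begin{equation}\label{gnorm}
\|g\|_\HH^2\les\Sigma,
\end{equation}
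for then $f=g/\|g\|_\HH$ has all the required properties.

The $k$-th Fourier coefficient of $\chi(2^i\theta)$ is
$O_L(2^{-i}(1+2^{-i}|k|)^{-L})$ for every $L$. On the support of
$\phi(2^j(r-R))$ we have $r^{-1}\le2/R\le2^{1+j-i}$. Writing $\Delta$ in polar
coordinates, we get for every integer $L\ge0$
$$\big\|\Delta^L\big(r^{-1/2}\phi(2^j(r-R))e^{ik\theta}\big)\big\|_{L^2}
\le C_L2^{-j/2}\,2^{2Lj}(1+2^{-i}|k|)^{2L}.$$
These two facts imply, for every $L$,
$$\|S_{j'}\psi_{j,i}^{(k)}\|_{L^2}\le
C_L2^{-j/2-i}\,2^{-L\max(j'-j,0)}(1+2^{-i}|k|)^{-L}.$$
Let $\Pi'_{i'}$ be the projection to the modes with
$2^{i'}\le1+|k|<2^{i'+1}$, of which there are at most $2^{i'+1}$. Choose $L$
with $2^L\ge2^{1+\delta}A$. Then \eqref{weights} and the monotonicity of $\om$
give
\begin{align*}
m(2^{j'})\om(2^{i'})\|S_{j'}\Pi'_{i'}\psi_{j,i}\|_{L^2}
&\les2^{-\delta|j-j'|-|i-i'|/2}\,m(2^j)\om(2^i)2^{-(j+i)/2}\\
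&=2^{-\delta|j-j'|-|i-i'|/2}\,\gamma_{j,i}^{-1/2}.
\end{align*}
The norm $\|g\|_\HH$ is comparable to the $\ell^2_{j',i'}$ norm of
$m(2^{j'})\om(2^{i'})\|S_{j'}\Pi'_{i'}g\|_{L^2}$. So \eqref{gnorm} follows from
Young's inequality on $\Z^2$.
\end{proof}

\subsection{End of the proofs of Theorems \ref{thm-main} and \ref{thm-Stri}}
Put $C_0=4/c_1$, and suppose that $\ep^2\Gamma(T)>C_0$. By \eqref{Gamma}, there
are $R<T$ and $V'<V(R)$ such that $c_1\ep^2V'\ln(T/R)>4$. Take $u_1=\ep f$,
with $f$ from Lemma \ref{lem-data}. By Lemma \ref{lem-rad}, \eqref{model} has
no solution on $[0,T]$ for any data which equal $(0,u_1)$ on
$\mathcal D(R,T)$. This proves part (ii).

Now let $\Gamma\equiv\infty$ and $\ep>0$. Starting from $T_1=1$, apply the
preceding construction with $2^{-\nu}\ep$ and $T_\nu$ in place of $\ep$ and
$T$. It yields $R_\nu<T_\nu$ and a function $u_{1,\nu}$, and we put
$T_{\nu+1}=R_\nu/8$. Then $u_1=\sum_{\nu\ge1}u_{1,\nu}$ satisfies
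$\|u_1\|_\HH\le\ep$. The disc $\mathcal D(R_\nu,T_\nu)$ lies in
$\{R_\nu\le|x|\le3T_\nu\}$. The terms with index less than $\nu$ are supported
in $\{|x|\ge4T_\nu\}$, and those with index greater than $\nu$ in
$\{|x|<R_\nu\}$. So $u_1=u_{1,\nu}$ on this disc, and there is no solution on
$[0,T_\nu]$. Since $T_\nu\to0$, part (iii) follows.

Finally, let $R<T$ and $0<V'<V(R)$, and take $f$ from Lemma \ref{lem-data}. The
free wave with data $(0,f)$ has $\pt u=\operatorname{Re}e^{itD}f$. Lemma
\ref{lem-rad} with $\eta=0$ gives
$$4\|e^{itD}f\|^2_{L^2_TL^\infty_x}\ge c_1V'\ln(T/R).$$
Taking the supremum over $V'$ and $R$, we obtain the lower bound in
\eqref{Stri}.

\section{Discussion}\label{sec-disc}
We now evaluate $\Gamma$ for specific weights. From here on, implicit constants
may depend on the weights. By \eqref{G1} with $T=1$ and the monotonicity of
$V$,
\begin{equation}\label{finite}
\Gamma\ \text{is finite}\quad\Longleftrightarrow\quad
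\sup_{l\ge0}\,(1+l)V(2^{-l})<\infty .
\end{equation}
In that case the radii $R<1$ contribute at most $\Gamma(1)+V(1)\ln T$ to
$\Gamma(T)$, so that
\begin{equation}\label{largeT}
\Gamma(T)\simeq\sup_{1\le R<T}V(R)\ln(T/R),\qquad T\ge4 .
\end{equation}

\subsection{Proof of Corollary \ref{cor-crit}}
Put $\tau_l=\sum_{j\ge l}2^jm(2^j)^{-2}$. From \eqref{Gamma} we read off
\begin{equation}\label{Vbounds}
\tau_l\le V(2^{-l})\le W(\infty)\tau_l,\qquad
W(\sqrt R)\le V(R)\le W(\infty)\tau_0 .
\end{equation}
If \eqref{iff} holds, then $\Gamma$ is finite by \eqref{finite}, and
$\Gamma(T)\simeq\ln T$ for $T\ge4$ by \eqref{largeT}. Theorem
\ref{thm-main}(i) then applies with $T=\exp(c\ep^{-2})$, for small $c$ and
$\ep$.

Conversely, suppose that $T_\ep\ge\exp(c\ep^{-2})$ for \eqref{model} and all
small $\ep$. Theorem \ref{thm-main}(ii) with $T=\exp(c\ep^{-2}/2)$ shows that
$\Gamma(T)\les\ln T$ for all large $T$. Taking $R=\sqrt T$ in \eqref{Gamma}, we
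see that $V$ is bounded, so $W(\infty)<\infty$ by \eqref{Vbounds}. The second
condition in \eqref{iff} follows from \eqref{finite} and \eqref{Vbounds}.

For the logarithmic weights in the statement, $W(\infty)<\infty$ exactly when
$\mu>1/2$. Also $\tau_l\simeq\sum_{j\ge l}(1+j)^{-2\kappa}$, which is
$O((1+l)^{-1})$ exactly when $\kappa\ge1$. \qed

\subsection{Proof of Corollary \ref{cor-Sob}}
Let $\om(k)=k^b$. For $K\ge1$, $W(K)$ is comparable to $K^{1-2b}$, $\ln(eK)$ or
$1$, according as $b<1/2$, $b=1/2$ or $b>1/2$. In each case
$W(KK')\les W(K)W(K')$ for $K,K'\ge1$, and hence
$$W(\sqrt R)\le V(R)\les V(1)W(\sqrt R),\qquad R\ge1 .$$
So for \emph{any} weight $m$ for which $\Gamma$ is finite, \eqref{largeT} gives
\begin{equation}\label{Gthree}
\Gamma(T)\simeq\begin{cases}
T^{1/2-b},&b<1/2,\\
(\ln T)^2,&b=1/2,\\
\ln T,&b>1/2,
\end{cases}\qquad T\ge4 .
\end{equation}
The lower bounds here come from $R=T/2$, $R=\sqrt T$ and $R=1$ respectively. By
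Theorem \ref{thm-main}, \eqref{Gthree} implies \eqref{three}, as well as the
reverse inequalities for \eqref{model}.

Now let $m(\la)=\la^{s-1}$. The $j$-th term of $V(1)$ is comparable to
$2^{-2j(s-s_b)}$, with an extra factor $1+j$ if $b=1/2$. Only the terms with
$j\ge l$ contribute to $V(2^{-l})$. If $s>s_b$, it follows that
$V(2^{-l})\les2^{-l(s-s_b)}$, and $\Gamma$ is finite by \eqref{finite}. If
$s=s_b$, then $V(1)=\infty$, and Theorem \ref{thm-main}(iii) applies. The data
it provides are also small for every $s<s_b$. \qed

\subsection{The boundary $s=s_b$}
The same computation shows exactly how much is missing on the boundary.

\begin{cor}\label{cor-bdry}
Let $b,\kappa\ge0$, $\om(k)=k^b$ and $m(\la)=\la^{s_b-1}\ln^\kappa(e\la)$.
Suppose that
$$\kappa>\tfrac12\ \ \text{if } b<\tfrac12,\qquad
\kappa\ge\tfrac32\ \ \text{if } b=\tfrac12,\qquad
\kappa\ge1\ \ \text{if } b>\tfrac12 .$$
Then \eqref{three} holds, and it is optimal for \eqref{model}. For all other
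$\kappa$, there are arbitrarily small data for which \eqref{model} has no
solution on any interval $[0,T]$.
\end{cor}

\begin{proof}
In the three cases, $V(2^{-l})$ is comparable to
$$2^{-l(1/2-b)}\sum_{j\ge l}\frac1{(1+j)^{2\kappa}},\qquad
\sum_{j\ge l}\frac{1+j-l}{(1+j)^{2\kappa}},\qquad
\sum_{j\ge l}\frac1{(1+j)^{2\kappa}} .$$
The last sum is finite only for $\kappa>1/2$, and is then
$\simeq(1+l)^{1-2\kappa}$. The middle sum is finite only for $\kappa>1$, and is
then $\simeq(1+l)^{2-2\kappa}$. By \eqref{finite}, $\Gamma$ is finite exactly
in the stated range. We conclude by \eqref{Gthree} and Theorem \ref{thm-main}.
\end{proof}

\begin{rem}
The gap between the two exponential regimes in \eqref{three} is filled by
logarithmic angular weights. Take $m(\la)=\la^{s-1}$ with $s>3/2$, and
$\om(k)=k^{1/2}\ln^\mu(ek)$ with $0\le\mu<1/2$. Then
$W(K)\simeq\ln^{1-2\mu}(eK)$, and the proof of Corollary \ref{cor-Sob} gives
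$\Gamma(T)\simeq(\ln T)^{2-2\mu}$. So $\ln T_\ep\simeq\ep^{-1/(1-\mu)}$ for
\eqref{model}, and every exponent between $1$ and $2$ occurs.
\end{rem}

\end{document}
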